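\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A weak convergence proof of the pair-correlation criterion]{A weak convergence proof of the pair-correlation criterion for the Glasner property and IC-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a semi-group on a compact metric space $X$ has the Glasner property if every infinite set has arbitrarily dense images. It is IC-rigid if the only invariant random infinite compact set is $X$ itself. Fish and Sanadhya derived both properties from a condition on pair correlations, by a second-moment estimate for suitably chosen finite sets. We give a short proof of their criterion in which no finite set is chosen and no moment is estimated. It rests on one observation: a bounded, asymptotically orthogonal sequence in $L^2$ tends weakly to zero, so its terms cannot all equal $1$ on a common set of positive measure. The proof also shows that the condition need only be checked on a family of functions with dense span. The Fourier-analytic criterion for tori then becomes a special case.
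\end{abstract}

\maketitle

\section{Introduction}

An action of a semi-group $G$ on a compact metric space $X$ has the \emph{Glasner property} if each infinite subset of $X$ can be made $\varepsilon$-dense, for any given $\varepsilon>0$, by applying an element of $G$. The first example, the action of $\N$ on $\T=\R/\Z$ by dilations, is due to Glasner \cite{Gla79}. Berend and Peres \cite{BP93} showed that the successful dilations have density one, and Alon and Peres \cite{AP92} obtained sharp bounds for finite sets by a second-moment argument. Examples on higher-dimensional tori and on homogeneous spaces were given by Dong \cite{Don19a,Don19b} and by Bulinski and Fish \cite{BF22}.

Kra and Schmieding \cite{KS26a} proposed a measurable companion to this property. An action is \emph{IC-rigid} if every random infinite compact subset of $X$ with $G$-invariant law is almost surely equal to $X$. Recently Fish and Sanadhya \cite{FS26} found a single condition that implies both properties. To state it, fix probability measures $(\mu_N)_{N\geq1}$ on $G$ and write
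\[
K_{N,f}(x,y):=\int_G f(gx)\overline{f(gy)}\,d\mu_N(g),\qquad f\in C(X;\C),\quad x,y\in X.
\]
We call $f$ \emph{decorrelating} if, for each $x\in X$ and each $\eta>0$, only finitely many $y\neq x$ satisfy $\limsup_{N\to\infty}|K_{N,f}(x,y)|>\eta$.

The purpose of this note is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{FS26}}]\label{thm:main}
Let $m$ be a Borel probability measure on $X$ with full support. Suppose that every $f\in C(X;\C)$ with $\int_X f\,dm=0$ is decorrelating. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $G\curvearrowright X$ has the Glasner property.
\item $G\curvearrowright X$ is IC-rigid.
\end{enumerate}
\end{thm}

The proof in \cite[Section 3]{FS26}, the only one we know of, produces dense images in four steps. A detection lemma supplies finitely many test functions and thresholds that certify $\varepsilon$-density. A large finite subset of the given infinite set is chosen inductively, so that its pairwise correlations are small for all these functions. The second moments of the empirical averages over this subset are estimated. Finally, Markov's inequality compares the averages with the thresholds. The arguments of Kra and Schmieding for tori \cite[Lemmas 2.2 and 3.2]{KS26b} also combine a detection lemma with a second-moment estimate.

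We replace these four steps by one application of weak convergence. Given an infinite set $A$ and a nonempty open set $U$, take a mean-zero function $f$ that equals $1$ outside $U$, and \emph{any} sequence of distinct points $x_n\in A$. In the limit $N\to\infty$, the hypothesis makes the random variables $f(gx_n)$ asymptotically orthogonal, so they tend weakly to zero. They all equal $1$ on the event that $gA$ misses $U$. That event is therefore null, and both parts of the theorem follow.

The individual ingredients are not new. The Hilbert space step is the argument behind R\'enyi's criterion for mixing sequences of events \cite{Ren58}, and we include its proof. Testing against a bump function is standard in this subject; see \cite{AP92} and \cite[Proposition 3.1]{FS26}. The averaging that yields (b) is the one used in \cite[Theorem 2.1]{KS26b} and \cite{FS26}. Limit measures on finite powers of $X$ appear in the work of Kanigowski, Kasprzak and Lorenzo-Laguno \cite{KKL26} on IC-rigidity, under assumptions of higher-order mixing. Our contribution is to see that R\'enyi's argument, applied on $X^\N$, makes the quantitative part of the proof unnecessary. In exchange, we get no bound on how many points of $A$ are needed. Theorem~\ref{thm:main} asserts no such bound.

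The kernel $K_{N,f}$ is quadratic in $f$, whereas weak convergence to zero is a linear condition. For this reason the same proof works under a weaker hypothesis.

\begin{thm}\label{thm:span}
Let $m$ be a Borel probability measure on $X$ with full support. Suppose that every $f\in C(X;\C)$ with $\int_X f\,dm=0$ is a uniform limit of linear combinations of decorrelating functions. Then $G\curvearrowright X$ has the Glasner property and is IC-rigid.
\end{thm}

Fish and Sanadhya also prove a Fourier-analytic criterion for tori, by establishing a second detection lemma and running their argument again. It is a special case of Theorem~\ref{thm:span}. We write $e(t):=e^{2\pi it}$.

\begin{cor}[{\cite[Theorem 1.4]{FS26}}]\label{cor:Fourier}
Let $G$ act on $\T^d$ by continuous endomorphisms. Suppose that
\[
Z_{k,\delta}:=\Big\{z\in\T^d:\ \limsup_{N\to\infty}\Big|\int_G e(\langle k,gz\rangle)\,d\mu_N(g)\Big|\geq\delta\Big\}
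\]
is finite whenever $k\in\Z^d\setminus\{0\}$ and $\delta>0$. Then $G\curvearrowright\T^d$ has the Glasner property and is IC-rigid.
\end{cor}

The applications in \cite{FS26}, to Zariski-dense semi-groups and to matrix-valued polynomials, consist in verifying the hypothesis of Theorem~\ref{thm:main} or of Corollary~\ref{cor:Fourier}. We do not revisit those verifications.

\subsection{Structure of the paper}
Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:span} and Corollary~\ref{cor:Fourier} are deduced in Section~\ref{sec:torus}.

\section{Background and notation}\label{sec:back}

We keep the conventions of \cite{FS26}. Thus $X$ is an infinite compact metric space, and $G$ is a countable semi-group acting on $X$ by continuous, surjective, finite-to-one maps. (Countability is inessential; see Remark~\ref{rem:uncountable}.) The nonempty compact subsets of $X$, with the Hausdorff metric, form a compact metric space $\K(X)$, on which $G$ acts by $K\mapsto gK$.

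\begin{definition}[{\cite{KS26a}}]
A Borel probability measure $\nu$ on $\K(X)$ is an \emph{invariant random compact} (IRC) if $g_*\nu=\nu$ for all $g\in G$. It is \emph{nonfinitary} if $\nu$-almost every $K$ is infinite. By surjectivity, the point mass $\delta_X$ is a nonfinitary IRC. The action is \emph{IC-rigid} if there is no other.
\end{definition}

For $A,U\subseteq X$ we put
\[
E(A,U):=\{g\in G:\ gA\cap U=\varnothing\}.
\]

We use two textbook facts about Borel probability measures on a compact metrizable space \cite[Theorems 5.1 and 2.1]{Bil99}. Every sequence of them has a weak-* convergent subsequence. If $\lambda_k\to\lambda$ weak-* and $C$ is closed, then $\limsup_k\lambda_k(C)\leq\lambda(C)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both parts come from the fact that the image of an infinite set rarely misses a given open set.

\begin{prop}\label{prop:miss}
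Assume the hypothesis of Theorem~\ref{thm:main}. If $A\subseteq X$ is infinite and $U\subseteq X$ is open and nonempty, then $\mu_N(E(A,U))\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
Since $m$ has full support, there is a continuous $\phi\geq0$ that vanishes outside $U$ and has $\int_X\phi\,dm=1$. Then $f:=1-\phi$ has mean zero and equals $1$ outside $U$.

Take distinct points $x_1,x_2,\ldots\in A$, and let $\lambda_N$ be the image of $\mu_N$ under the map
\[
G\to X^\N,\qquad g\mapsto(gx_1,gx_2,\ldots).
\]
This map sends $E(A,U)$ into the closed set $C:=(X\setminus U)^\N$. Choose $N_k\to\infty$ along which $\mu_N(E(A,U))$ tends to its upper limit and $\lambda_N$ converges weak-* to some $\lambda$. That upper limit is at most $\lambda(C)$, so it suffices to show that $\lambda(C)=0$.

Define $u_n\in L^2(\lambda)$ by $u_n(z):=f(z_n)$. As $f$ is decorrelating and the points $x_n$ are distinct, for each fixed $i$ we have
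\[
\langle u_i,u_n\rangle=\lim_{k\to\infty}K_{N_k,f}(x_i,x_n)\longrightarrow0\qquad(n\to\infty).
\]
In other words, every $u_i$ lies in the subspace
\[
V:=\{h\in L^2(\lambda):\ \langle h,u_n\rangle\to0\},
\]
which is closed because $\|u_n\|_2\leq\|f\|_\infty$. A vector in $V^\perp$ is orthogonal to every $u_n$, so it belongs to $V$, so it is zero. Hence $V=L^2(\lambda)$, that is,
\begin{equation}\label{eq:weak}
f(z_n)\longrightarrow0\quad\text{weakly in }L^2(\lambda).
\end{equation}
Every $u_n$ equals $1$ on $C$. Therefore $\lambda(C)=\langle\ind_C,u_n\rangle\to0$, and $\lambda(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $A$ be infinite, and cover $X$ by open balls $U_1,\ldots,U_q$ of radius $\varepsilon/2$. By Proposition~\ref{prop:miss}, $\sum_j\mu_N(E(A,U_j))<1$ for large $N$. So for some $g\in G$ the set $gA$ meets every $U_j$, and is thus $\varepsilon$-dense.

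(b) Let $\nu$ be a nonfinitary IRC, and let $U$ be open and nonempty. The set $\{K:K\cap U=\varnothing\}$ is closed in $\K(X)$. By invariance and Fubini's theorem, for every $N$,
\[
\nu\{K:K\cap U=\varnothing\}=\int_G\nu\{K:gK\cap U=\varnothing\}\,d\mu_N(g)=\int_{\K(X)}\mu_N(E(K,U))\,d\nu(K).
\]
The right side tends to $0$ by Proposition~\ref{prop:miss} and dominated convergence. Thus $\nu$-almost every $K$ meets every nonempty member of a countable base of $X$. A compact set with this property equals $X$, so $\nu=\delta_X$.
\end{proof}

The proof is complete. The following two remarks are not needed for it.

\begin{remark}\label{rem:uncountable}
The argument applies unchanged to Borel probability measures $\mu_N$ on a topological semi-group whose action is jointly continuous. In that case $E(A,U)$ is closed and the map $G\to X^\N$ is continuous. The set $\{(g,K):gK\cap U=\varnothing\}$ is also closed, and it is measurable for the product $\sigma$-algebra because $\K(X)$ is second countable.
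\end{remark}

\begin{remark}
Even the limit measure can be avoided, by a minimal-norm argument of the kind familiar from the mean ergodic theorem. With $f=1-\phi$ as above, let $S$ be the convex hull of the functions $v_x(g):=f(gx)$, $x\in A$, and put
\[
\alpha:=\inf_{h\in S}\ \limsup_{N\to\infty}\int_G h^2\,d\mu_N.
\]
Each $h\in S$ equals $1$ on $E(A,U)$, so $\limsup_N\mu_N(E(A,U))\leq\alpha$. Given $h\in S$, the hypothesis provides $y\in A$ for which $\limsup_N|\int hv_y\,d\mu_N|$ is as small as we wish. Expanding the square of $(1-t)h+tv_y\in S$ and taking the infimum over $y$ and then $h$ gives $\alpha\leq(1-t)^2\alpha+t^2\|f\|_\infty^2$ for $0<t<1$. Hence $\alpha\leq t\|f\|_\infty^2$ for all such $t$, and $\alpha=0$. This variant is closer to the second-moment method. We prefer \eqref{eq:weak} because it is linear in $f$.
\end{remark}

\section{Spanning families and torus actions}\label{sec:torus}

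\begin{proof}[Proof of Theorem~\ref{thm:span}]
In Section~\ref{sec:main} the hypothesis was used only to obtain \eqref{eq:weak} for $f=1-\phi$. The measure $\lambda$ was constructed without reference to $f$, and the derivation of \eqref{eq:weak} is valid for every decorrelating function. The functions $f\in C(X;\C)$ that satisfy \eqref{eq:weak} form a linear subspace. This subspace is uniformly closed, since $\|f(z_n)\|_{L^2(\lambda)}\leq\|f\|_\infty$ for all $f$ and $n$. It therefore contains $1-\phi$. So the conclusion of Proposition~\ref{prop:miss} holds, and the two properties follow as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fourier}]
Let $m$ be Haar measure, and let $\chi_k(x):=e(\langle k,x\rangle)$ for $k\in\Z^d\setminus\{0\}$. By Fej\'er's theorem, every continuous function of mean zero is a uniform limit of linear combinations of these characters. Since $G$ acts by endomorphisms,
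\[
K_{N,\chi_k}(x,y)=\int_G e\big(\langle k,g(x-y)\rangle\big)\,d\mu_N(g).
\]
If the upper limit of its modulus exceeds $\eta$, then $y$ lies in the finite set $x-Z_{k,\eta}$. Thus each $\chi_k$ is decorrelating, and Theorem~\ref{thm:span} applies.
\end{proof}

\end{document}
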